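\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{nproof}[1][Proof.]{\noindent\textit{#1}}{\hfill Q.E.D.\par\bigskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\Large Souls of Finsler Manifolds and the Gromoll-Meyer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen and Zhao extended the Gromoll-Meyer theorem to forward complete Finsler manifolds by correcting the flag curvature with the $T$-curvature. We prove a soul theorem under the weaker assumption that their weighted flag curvature is nonnegative, and recover their theorem as a special case. We also determine when the correction can be dropped. A forward complete open surface with positive flag curvature is a plane, whereas $S^{n-1}\times\R$ carries a forward complete Finsler metric with positive flag curvature for every $n\ge3$.

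\bigskip\noindent
{\bf Keywords:} flag curvature, $T$-curvature, soul, Gromoll-Meyer theorem\\
{\bf MR(2000) subject classification:} 53C60, 53B40
\end{abstract}

\section{Introduction}

Two classical theorems describe how the sign of the sectional curvature determines the topology of a complete open Riemannian manifold. If the curvature is positive, the manifold is diffeomorphic to $\R^n$ (Gromoll and Meyer \cite{GM}). If it is nonnegative, the manifold is a vector bundle over a compact totally convex submanifold, called a soul (Cheeger and Gromoll \cite{CG}).

Whether these theorems hold for the flag curvature of a Finsler metric was asked by Shiohama and Tiwari \cite{ST}, and the first of the two questions is the starting point of Shen and Zhao \cite{SZ}. Results under additional hypotheses include the finiteness theorem of Kondo, Ohta and Tanaka \cite{KOT} and Kell's weak souls in uniformly smooth spaces \cite{Ke}. The closest to the present work is \cite{SZ}. There a weighted flag curvature $K^\alpha$ is built from the flag curvature and the $T$-curvature, see (\ref{Kalpha}), and it is shown that a forward complete open manifold with $K^\alpha>0$ for some constant $\alpha>0$ is diffeomorphic to $\R^n$. For related results on Riemannian manifolds with density, see \cite{Xu}.

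We first extend this theorem to nonnegative curvature. We also allow $\alpha$ to be a function that is \emph{admissible} in the sense of Definition \ref{adm}. Positive constants are admissible, and so are functions that vanish on a compact set and decay like the reciprocal of the distance from a point.

\begin{thm}\label{soul}
Let $(M,F)$ be a forward complete open Finsler manifold with $K^\alpha\ge0$ for some admissible $\alpha$. Then $M$ contains a compact, totally convex, totally geodesic submanifold $S$ without boundary, and $M$ is diffeomorphic to the normal bundle of $S$. Every ray $c$ issuing from $S$ is orthogonal to $S$, and $K^\alpha(c',E)\equiv0$ for every parallel field $E\neq0$ along $c$ with $E(0)\in TS$.
\end{thm}

\begin{cor}\label{euclid}
Suppose in addition that each ray $c$ has a point at which $K^\alpha(c',\cdot)>0$. Then $M$ is diffeomorphic to $\R^n$. In particular, it suffices that $K^\alpha>0$ outside a compact set.
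\end{cor}

The main question left by \cite{SZ} is whether the $T$-curvature is needed at all. The next two theorems answer it in every dimension.

\begin{thm}\label{surface}
Let $(M,F)$ be a forward complete open Finsler surface with nonnegative flag curvature. If all flags at one point have positive curvature, then $M$ is diffeomorphic to $\R^2$.
\end{thm}

\begin{thm}\label{example}
For every $n\ge3$, the manifold $S^{n-1}\times\R$ admits a forward complete Finsler metric with positive flag curvature.
\end{thm}

Thus the Gromoll-Meyer theorem for forward complete metrics of positive flag curvature is true in dimension two and false in all higher dimensions. Two further questions are not settled here. The metrics of Theorem \ref{example} are not backward complete, and we do not know whether there is a counterexample that is complete in both directions. Nor do we know whether positivity at a single point suffices in Corollary \ref{euclid}, as it does for Riemannian metrics \cite{Pe}.

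The construction of $S$ follows the scheme of \cite{CG} and uses the second variation estimate of \cite{SZ}. The identification of $M$ with the normal bundle uses neither angles nor smoothing of convex functions. Theorem \ref{surface} is proved by a volume count in the manner of Milnor \cite{Mi}. For Theorem \ref{example} we apply a homogeneous symplectic transformation to a thin cylinder. This keeps the geodesic flow up to conjugacy, but changes the curvature at second order. The resulting expression is an analogue of the positivity condition for connection metrics in \cite{CDR}. For recent perturbative constructions in the Riemannian setting, see \cite{BQ}.

\section{Preliminaries}

We refer to \cite{BCS,Sh} for background. Manifolds are connected, and \emph{open} means noncompact without boundary. A Finsler metric $F$ is smooth and strongly convex on $TM\setminus0$, and need not be reversible. We write $g_y$ for the fundamental tensor, $d$ for the distance, $R_y$ for the Riemann curvature and $K(y,v)$ for the flag curvature. Geodesics satisfy $\ddot x^i+2G^i(x,\dot x)=0$, and are called \emph{normal} if they have unit speed. Along a geodesic $c$, lengths and orthogonality refer to $g_{c'}$, and Jacobi fields satisfy $D_{c'}D_{c'}J+R_{c'}J=0$.

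A \emph{ray} is a minimizing normal geodesic defined on $[0,\infty)$. On a forward complete manifold, closed forward bounded sets are compact and any two points are joined by a minimizing geodesic. If the manifold is open, a ray issues from each point. A set is \emph{totally convex} if it contains every geodesic segment whose endpoints it contains.

A function $\psi$ \emph{supports} $\varphi$ at $s$ if $\psi\le\varphi$ near $s$, with equality at $s$. We need the one-dimensional strong maximum principle.

\begin{lem}\label{max}
Let $\varphi$ be continuous on an open interval, and let $C\ge0$ be a constant. Suppose that for every $s$ and $\e>0$ some $C^2$ function $\psi$ supports $\varphi$ at $s$ and satisfies $\psi''(s)\ge-C|\psi'(s)|-\e$. If $\varphi$ attains its maximum, then it is constant.
\end{lem}

\begin{nproof}
Let $s_0$ be a maximum point and suppose that $\varphi(s_1)<\varphi(s_0)$. By symmetry we may take $s_1>s_0$. Fix $s_2<s_0$ and $k>C$. For small $a>0$, the function $\varphi+ae^{ks}$ attains its maximum over $[s_2,s_1]$ at an interior point $s$. Any supporting function at that point has $\psi'=-ake^{ks}$ and $\psi''\le-ak^2e^{ks}$. This contradicts the hypothesis for small $\e$.
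\end{nproof}

The Riemann curvature can be read off from the Jacobi fields in any frame. This is the point of view of fanning curves \cite{AD,DV}.

\begin{lem}\label{frame}
Suppose that, in some frame along a geodesic, the Jacobi fields (or the normal Jacobi fields) are the components $Y$ of the solutions of
\begin{equation}\label{system}
Y'=DY+CP,\qquad P'=-QY-D^TP,
\end{equation}
where $C$ is invertible. Put $L=(C'-CD^T)C^{-1}$ and $U=D+L$. Then the covariant derivative is $Y'-\frac12UY$, and the Riemann curvature has the matrix
\begin{equation}\label{curv}
CQ+LD-D'+\tfrac12U'-\tfrac14U^2.
\end{equation}
\end{lem}

\begin{nproof}
Eliminating $P$ gives $Y''-UY'+(CQ+LD-D')Y=0$. If the covariant derivative is $Y'+NY$, the Jacobi equation reads $Y''+2NY'+(N'+N^2+R)Y=0$. Compare coefficients.
\end{nproof}

Let $\{s;t\}=s'''/s'-\frac32(s''/s')^2$ denote the Schwarzian derivative. It satisfies
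\begin{equation}\label{chain}
\{s;t\}\,(dt/dv)^2=\{s;v\}-\{t;v\}.
\end{equation}
The quotient of two independent solutions of $J''+KJ=0$ has Schwarzian $2K$. If $Z_{ss}+RZ=0$ and $\dot s=ds/dt>0$, then $J=\dot s^{-1/2}Z$ satisfies
\begin{equation}\label{liouville}
J_{tt}+\left(\dot s^2R+\tfrac12\{s;t\}\right)J=0.
\end{equation}

\section{The Weighted Flag Curvature}

For $y\ne0$, the $T$-curvature \cite{Sh} is
\[
T_y(v)=y^lg_{kl}(y)\Big(2G^k(v)-\frac{\partial^2G^k}{\partial y^i\partial y^j}(y)v^iv^j\Big).
\]
It is locally Lipschitz and positively homogeneous of degree two in $v$. Its derivative along the geodesic with velocity $y$, with $v$ extended as a parallel field, is denoted by $\dot T_y(v)$. For $y,v\in T_xM$ with $F(y)=1$, $g_y(v,v)=1$ and $g_y(y,v)=0$, put
\begin{equation}\label{Kalpha}
K^\alpha(y,v)=K(y,v)+\dot T_y(v)-\alpha(x)T_y(v)^2,
\end{equation}
and extend this so that it is invariant under positive rescaling of $y$ and $v$. For constant $\alpha$ this is the definition in \cite{SZ}.

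\begin{Def}\label{adm}
A smooth function $\alpha:M\to[0,\infty)$ is admissible if $\int_0^\infty\frac{\alpha}{1+\alpha}(c(t))\,dt=\infty$ for every ray $c$.
\end{Def}

Let $c:[0,l]\to M$ and $\gamma$ be normal geodesics with $\gamma(0)=c(0)$. Write $\gamma'(0)=E(0)+\tau c'(0)$, where $E$ is parallel along $c$, orthogonal to $c'$, and of length $\beta$. Let $j\ge0$ be smooth with $j(0)=1$. Consider a variation of $c$ with variation field
\[
V=jE+\tau(1-t/l)c',
\]
whose initial curve is $\gamma$ and whose terminal curve satisfies the geodesic equation at $s=0$. By the variation formulae (\cite{Sh}, see also \cite[\S4]{SZ}), the length $L(s)$ satisfies $L'(0)=-\tau$ and
\begin{equation}\label{secondvar}
L''(0)=\int_0^l\left[\beta^2j'^2-j^2g_{c'}(R_{c'}E,E)\right]dt+T_{c'(0)}(V(0))-T_{c'(l)}(V(l)).
\end{equation}
The next lemma is a variant of the estimate in \cite[\S4]{SZ}.

\begin{lem}\label{var}
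Suppose that $K^\alpha\ge0$, and let $\gamma(0)$ range over a compact set. There is a constant $C$, depending only on this set, with the following properties.
\begin{enumerate}
\item[(a)] If $j\equiv1$, then $L''(0)\le C|L'(0)|$.
\item[(b)] Put $a=\frac{\alpha}{1+\alpha}\circ c$ and suppose that $I=\int_0^la\,dt>0$. If $j(t)=I^{-1}\int_t^la$, then
\[
L''(0)\le\beta^2\Big(\frac2I-\int_0^lj^2K^\alpha(c',E)\,dt\Big)+C|L'(0)|,
\]
where the first term is omitted if $\beta=0$.
\end{enumerate}
\end{lem}

\begin{nproof}
Replacing $V(0)$ by $E(0)$ in (\ref{secondvar}) causes an error of at most $C|\tau|$. This settles the case $\beta=0$. Otherwise put $T=T_{c'}(E/\beta)$. The boundary terms now equal $-\beta^2\int_0^l(j^2T)'dt$, so
\[
L''(0)\le\beta^2\int_0^l\left[j'^2-2jj'T-\alpha j^2T^2-j^2K^\alpha(c',E)\right]dt+C|\tau|.
\]
This gives (a). In (b) we have $j'=-a/I$ and $a\le\min\{1,\alpha\}$. Hence $j'^2\le a/I^2$ and $-2jj'T-\alpha j^2T^2\le a/I^2$, and the result follows by integration.
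\end{nproof}

\section{Proof of Theorem \ref{soul}}

Throughout this section $(M,F)$ satisfies the hypotheses of Theorem \ref{soul}.

\subsection{Busemann functions}

For a ray $c$, let $b_c(x)$ be the limit of the nondecreasing function $t-d(x,c(t))$. Fix $o\in M$ and put $b=\sup_cb_c$, the supremum being over the rays from $o$. Then $b(o)=0$ and $b(x)-b(z)\le d(z,x)$, so $b$ is continuous.

\begin{lem}\label{busemann}
For each ray $c$, the restriction of $b_c$ to any geodesic segment is constant if it attains its maximum at an interior point. The sets $\{b\le t\}$, $t\ge0$, are compact and totally convex, and $b$ has no local maximum.
\end{lem}

\begin{nproof}
Given $x$, a subsequence of the minimizing geodesics from $x$ to $c(i)$ converges to a ray $\sigma$. By the triangle inequality,
\begin{equation}\label{asym}
b_c(z)\ge b_c(x)+l-d(z,\sigma(l))\qquad(z\in M,\ l>0).
\end{equation}
Let $\gamma$ be a normal geodesic with $\gamma(0)=x$. Apply Lemma \ref{var}(b) to $\sigma|_{[0,l]}$, with constant terminal curve. The function $b_c(x)+l-L$ supports $b_c\circ\gamma$ at $0$, and $I\to\infty$ as $l\to\infty$. Lemma \ref{max} gives the first assertion. Total convexity of the sublevel sets follows.

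If $\{b\le t\}$ were not compact, minimizing geodesics from $o$ to a divergent sequence in it would subconverge to a ray $c$ contained in it. This is impossible since $b(c(s))\ge s$. Finally, (\ref{asym}) with $z=\sigma(l)$ shows that the maximum of $b$ on $\{d(x,\cdot)\le l\}$ is at least $b(x)+l$.
\end{nproof}

\subsection{Totally convex sets}

Let $C\neq\emptyset$ be compact and totally convex. Its \emph{dimension} $k$ is the largest dimension of a smooth submanifold of $M$ contained in $C$. Let $C^\circ$ be the union of all such $k$-dimensional submanifolds, and put $\partial C=C\setminus C^\circ$. The following lemma is due to Cheeger and Gromoll in the Riemannian case. We check that reversibility is not needed.

\begin{lem}\label{structure}
$C^\circ$ is a connected totally geodesic submanifold, open and dense in $C$. If a geodesic $\gamma:[0,1]\to C$ meets $C^\circ$, then $\gamma((0,1))\subset C^\circ$.
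\end{lem}

\begin{nproof}
Let $N\subset C$ be a $k$-dimensional submanifold and $x\in N$. Suppose that $z\in C\setminus N$ is sufficiently close to $x$. A shortest geodesic from $z$ to $N$ meets $N$ orthogonally, so the short geodesics from $z$ to nearby points of $N$ sweep out a $(k+1)$-dimensional submanifold in $C$. Thus no such $z$ exists, and $C=N$ near $x$. Near the origin, $\exp_x^{-1}(N)$ is a star-shaped $C^1$ submanifold, hence an open subset of $T_xN$. So $N$ is totally geodesic.

Suppose that $\gamma(s)\in C^\circ$, and let $|s'-s|$ be smaller than a constant depending only on $\gamma$. Contract by a fixed ratio along the short geodesics from $\gamma(s')$ if $s'<s$, and along those to $\gamma(s')$ if $s'>s$. This map is a diffeomorphism near $\gamma(s)$ and sends points of $C$ into $C$. Hence $\gamma$ lies in $C^\circ$ strictly between $s$ and $s'$. Iteration proves the last assertion, which implies density and connectedness.
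\end{nproof}

\begin{lem}\label{inner}
Suppose that $\partial C\ne\emptyset$, and put $r=d(\cdot,\partial C)$ on $C$. Then the sets $\{r\ge a\}$ are totally convex.
\end{lem}

\begin{nproof}
We may assume $a>0$. A normal geodesic $\gamma$ with endpoints in $\{r\ge a\}$ lies in $C^\circ$. It suffices to verify the hypothesis of Lemma \ref{max} for $-r\circ\gamma$ at an interior parameter, which we take to be $0$.

Let $c:[0,l]\to C$ be a shortest normal geodesic from $\gamma(0)$ to $\partial C$. Put $z=c(l)$ and $x=c(l-\e)$ with $\e>0$ small. A small piece $N$ of $\exp_x(T_xC^\circ)$ around $z$ is a smooth $k$-dimensional submanifold. By total convexity it contains a neighborhood of $z$ in $C$. So $C^\circ\cup N$ is a submanifold in which $C^\circ$ is open. Give $N$ the induced metric, and note three facts.
\begin{enumerate}
\item[(i)] The sprays of $N$ and $M$ agree on $T_zN$, since they agree over $N\cap C^\circ$.
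\item[(ii)] A short geodesic of $N$ near $z$ with endpoints in $C$ is a geodesic of $M$. Indeed, the minimizing geodesic of $M$ between these points lies in $C$, hence in $N$.
\item[(iii)] The points $w\in N$ with $d(x,w)<\e=r(x)$ lie in $C^\circ$. Indeed, a geodesic tangent to $C^\circ$ stays in $C^\circ$ until it reaches $\partial C$.
\end{enumerate}

Let $E$ be the parallel field of Lemma \ref{var}. It is tangent to $C^\circ\cup N$ because $C^\circ$ is totally geodesic. Let $\sigma$ be the geodesic of $N$ with $\sigma(0)=z$ and $\sigma'(0)=E(l)$. We claim that $\sigma(s)\notin C^\circ$ for small $|s|$.

Suppose that $\sigma(s_0)\in C^\circ$. For small $\kappa>0$, the geodesic $\tilde\sigma$ of $N$ with initial vector $E(l)+\kappa s_0c'(l)$ still has $\tilde\sigma(s_0)\in C^\circ$. By the first variation formula and (iii), $\tilde\sigma(s)\in C^\circ$ also for small $s$ of sign opposite to $s_0$. By (ii), $z$ then lies on a geodesic of $M$ with endpoints in $C^\circ$. This contradicts Lemma \ref{structure} and proves the claim.

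Choose the variation of Lemma \ref{var}(a) inside $C^\circ\cup N$, with terminal curve $\sigma$. This is allowed by (i). Each curve of the variation starts in $C^\circ$ and ends outside it, so it meets $\partial C$. Hence $-L$ supports $-r\circ\gamma$ at $0$, and Lemma \ref{var}(a) gives the required inequality.
\end{nproof}

\subsection{Proof of Theorem \ref{soul}}

\begin{nproof}[Proof of Theorem \ref{soul}.]
\emph{Step 1: the soul.} Put $C_0=\{b\le0\}$. If $\partial C_i\ne\emptyset$, let $C_{i+1}\subset C_i$ be the set where $r_i=d(\cdot,\partial C_i)$ is maximal. It is totally convex by Lemma \ref{inner}. Since $r_i$ has no local minimum in $C_i^\circ$, we have $\dim C_{i+1}<\dim C_i$. The process therefore ends with a compact totally convex set $S$ such that $\partial S=\emptyset$. By Lemma \ref{structure}, $S$ is a totally geodesic submanifold.

\emph{Step 2: compression.} Let $\mathcal D$ be the group of compactly supported diffeomorphisms of $M$ that are the identity near $S$. Fix an open tubular neighborhood $U$ of $S$, identified with the normal bundle. Call a compact set \emph{compressible} if an element of $\mathcal D$ maps it into $U$. Such a set has a compressible neighborhood. By radial shrinking, it can be mapped into any neighborhood of $S$.

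We show that all compact sets are compressible. Consider the sets $A_t=\{h\le t\}$, $t_0\le t\le t_*$, in one of the following two cases:
\[
h=-r_i\text{ on }C_i,\quad t_0=\min h,\quad t_*=0;\qquad\qquad h=b\text{ on }M,\quad t_0=0,\quad t_*>0.
\]
They are compact and totally convex, and contain $S$. Since $h$ has no local maximum in $C_i^\circ$, respectively in $M$, we have $A_t^\circ=\{h<t\}$ for $t>t_0$. By descending induction on $i$, it is enough to prove that $A_{t_*}$ is compressible whenever $A_{t_0}$ is.

Let $t_1$ be the supremum of those $t\le t_*$ for which $A_t$ is compressible. Then $t_1>t_0$. For $z\in\partial A_{t_1}$, choose $w\in A_{t_1}^\circ$ close to $z$. Near $z$, the initial vectors of the short normal geodesics to $w$ form a smooth vector field. Multiply it by a nonnegative bump function that is positive at $z$ and supported away from $S\cup\{w\}$. The time-one map lies in $\mathcal D$. By Lemma \ref{structure}, it either fixes a given point of $A_{t_1}$ or moves it into $A_{t_1}^\circ$, and it moves all points near $z$.

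As $\partial A_{t_1}$ is compact, a finite composition of such maps sends $A_{t_1}$ to a compact subset of $\{h<t_1\}$. Hence $A_{t_1}$ is compressible. So is a neighborhood of it, which forces $t_1=t_*$.

\emph{Step 3: the diffeomorphism.} We use a monotone union argument, as in \cite{Br}. Let $U_t\subset U$ be the closed disc bundle of radius $t$, and let $Z_i$ be an exhaustion of $M$ by compact sets. Starting from $e_1=\mathrm{id}$, we construct $e_i\in\mathcal D$ with $e_{i+1}=e_i$ on $U_i$ and $Z_i\subset e_{i+1}(U_{i+1})$.

Put $Z=e_i^{-1}(Z_i)$, and choose $\varphi\in\mathcal D$ with $\varphi(Z\cup U_{i+1})\subset U_{i+1}$. It is the identity on some $U_\e$. Choose a radial $\theta\in\mathcal D$, supported in $U_{i+1}$, with $\theta(U_i)\subset U_\e$. Then $\psi=\theta^{-1}\varphi\theta$ is the identity on $U_i$ and maps $Z$ into $U_{i+1}$. Set $e_{i+1}=e_i\psi^{-1}$. The maps $e_i|_{U_i}$ together define a diffeomorphism $U\to M$.

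\emph{Step 4: rays.} Let $c$ be a ray with $c(0)\in S$. The function $b_c|_S$ attains a maximum, and geodesics of $S$ extend in both directions. So $b_c|_S\equiv0$ by Lemma \ref{busemann}. Let $\gamma$ be a normal geodesic of $S$ with $\gamma(0)=c(0)$. In Lemma \ref{var}(b), with constant terminal curve, we have
\[
L(s)\ge d(\gamma(s),c(l))\ge l-b_c(\gamma(s))=L(0).
\]
Hence $\tau=0$ and $\int_0^lj^2K^\alpha(c',E)\,dt\le2/I$. As $l\to\infty$, we have $I\to\infty$ and $j\to1$ locally uniformly. Therefore $K^\alpha(c',E)\equiv0$.
\end{nproof}

Under the hypothesis of Corollary \ref{euclid}, Step 4 forces $S$ to be a point. This proves the corollary.

\section{Proof of Theorem \ref{surface}}

\begin{nproof}[Proof of Theorem \ref{surface}.]
Suppose that $M$ is not a plane. Then $\pi_1(M)$ is a nontrivial free group, so the universal cover $\tilde M$ has a deck transformation $\gamma$ of infinite order. The lifted metric is forward complete. Choose a small disc $B\subset\tilde M$ on which $K\ge\kappa>0$ and whose translates $B_k=\gamma^kB$ are disjoint. Fix $o\in B$. Then $d(o,\cdot)\le Ck$ on $B_k$ for $k\ge1$.

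Let $\Omega_k$ be the set of pairs $(v,t)$ such that $v\in T_o\tilde M$ is a unit vector, the geodesic $s\mapsto\exp_o(sv)$ minimizes on $[0,t]$, and $\exp_o(tv)\in B_k$. We measure $\Omega_k$ by the product of $g_v$-arclength on the indicatrix and $dt$.

Along a minimizing geodesic of length $l\ge2$, the index form with test function $\min\{t,1,l-t\}$ gives $\int_1^{l-1}K\,dt\le2$. Such a geodesic therefore spends time at most $2+2/\kappa$ in $\bigcup_kB_k$. It follows that $\sum_k|\Omega_k|<\infty$.

On the other hand, $(v,t)\mapsto\exp_o(tv)$ maps $\Omega_k$ onto $B_k$. Since $K\ge0$, Sturm comparison bounds its Jacobian by $t$, when area is measured by $g_y$ with $y$ the terminal velocity. Fix a smooth area density lifted from $M$. On $\bigcup_kB_k$ it is uniformly comparable with the area densities of all the $g_y$. Hence $\operatorname{area}(B)\le C'k\,|\Omega_k|$ for all $k\ge1$, and $\sum_k|\Omega_k|=\infty$. This is a contradiction.
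\end{nproof}

\section{Proof of Theorem \ref{example}}

We start from a metric on $N\times\R$, where $N$ is a positively curved sphere scaled by a small factor $\lambda$. Only one eigenvalue of its Riemann curvature can fail to be positive, and only over a compact set. We then raise this eigenvalue by a symplectic transformation.

\subsection{A linear computation}

Consider the equation $J''+RJ=0$ on $\R^{n-2}\oplus\R$ and a symmetric matrix $S$, where
\begin{equation}\label{blocks}
R=\begin{pmatrix}R_1&0\\0&\lambda^2K_2\end{pmatrix},\qquad
S=\begin{pmatrix}\lambda S_1&\lambda w\\ \lambda w^T&\lambda^2\sigma\end{pmatrix}.
\end{equation}
The functions $R_1,K_2,S_1,w,\sigma$ may depend on $\lambda$. We assume that they are bounded with all their time derivatives as $\lambda\to0$, and that $R_1$ is symmetric and uniformly positive definite. The pair $Y=J-SJ'$, $P=J'$ solves (\ref{system}) with
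\[
C=I-S'+SRS,\qquad D=SR,\qquad Q=R.
\]
Let $\tilde R$ be the corresponding matrix (\ref{curv}).

\begin{lem}\label{linear}
Put $\omega=w''+R_1w$. Then $\tilde R=R+O(\lambda)$, and the eigenvalue of $\tilde R$ near zero is
\[
\lambda^2\Big[K_2+\tfrac14\big(|\omega|^2-\ip{R_1^{-1}\omega'}{\omega'}\big)+\tfrac12\big(\ip{R_1w}{w}-|w'|^2-\sigma'\big)''\Big]+O(\lambda^3).
\]
\end{lem}

\begin{nproof}
The matrices $C-I$, $D$ and $L$ are $O(\lambda)$, which gives the first assertion. Moreover $D_{12}$ and $D_{22}$ are $O(\lambda^3)$. We compute off-diagonal blocks modulo $O(\lambda^2)$ and lower right entries modulo $O(\lambda^3)$:
\begin{gather*}
D_{21}=\lambda(R_1w)^T,\qquad C_{12}=-\lambda w',\qquad C_{22}=1+\lambda^2(\ip{R_1w}{w}-\sigma'),\\
U_{12}=-\lambda\omega,\qquad U_{21}=\lambda(\omega-2w'')^T,\qquad U_{22}=C_{22}'+\lambda^2\ip{w'}{R_1w-w''}.
\end{gather*}
Substitution in (\ref{curv}) gives
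\[
\tilde R_{12}=-\tfrac\lambda2\omega',\qquad
\tilde R_{21}=-\lambda\big(R_1w'+\tfrac12\omega'\big)^T,\qquad
\tilde R_{22}=\lambda^2\big(K_2+\tfrac14\ip{\omega-2w''}{\omega}\big)+\tfrac12U_{22}'.
\]
Up to $O(\lambda^3)$, the small eigenvalue is
\[
\tilde R_{22}-\tilde R_{21}R_1^{-1}\tilde R_{12}
=\lambda^2\Big[K_2+\tfrac14|\omega|^2-\tfrac14\ip{R_1^{-1}\omega'}{\omega'}\Big]+\tfrac12\big(U_{22}-\lambda^2\ip{w'}{\omega}\big)'.
\]
Finally, $U_{22}-\lambda^2\ip{w'}{\omega}=(C_{22}-\lambda^2|w'|^2)'$.
\end{nproof}

\subsection{The sphere}

Let $N$ be a closed Riemannian manifold with positive sectional curvature and unit tangent bundle $SN$. We write $X$ for differentiation along the geodesic flow, acting covariantly on sections of the bundle $u^\perp$ over $SN$. Let $\mathcal R$ be the Jacobi operator on this bundle. For $A\in C^\infty(SN)$, let $\nabla^vA\in u^\perp$ and $\nabla^hA$ be its vertical and horizontal gradients. Put
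\[
\omega_A=(X^2+\mathcal R)\nabla^vA,\qquad
\mathcal G_A=\tfrac14\big(|\omega_A|^2-\ip{\mathcal R^{-1}X\omega_A}{X\omega_A}\big).
\]
Given a second function $B\in C^\infty(SN)$, put
\begin{equation}\label{gain}
\mathcal G=\mathcal G_A+\tfrac12X^2\Big(\ip{\mathcal R\nabla^vA}{\nabla^vA}-|X\nabla^vA|^2-X\ip{\nabla^hA}{\nabla^vA}\Big)-X^3B.
\end{equation}

\begin{lem}\label{sphere}
For $n\ge3$ there are a positively curved Riemannian metric on $N=S^{n-1}$ and functions $A,B$ such that $\mathcal G>0$ on $SN$.
\end{lem}

\begin{nproof}
Choose a symmetric $n\times n$ matrix $\Lambda$ and a unit vector $e\in\R^n$ such that $e,\Lambda e,\Lambda^2e$ are linearly independent. On the unit sphere consider the metrics $g_s=(1+s\ip{\Lambda z}{z})^{-1}g_0$, where $g_0$ is the round metric. Let $A(u)=\ip ue$, with the Euclidean inner product. Denote by $\perp$ the orthogonal projection onto the complement of the plane $z\wedge u$. For $s=0$, the field $\nabla^vA=e^\perp$ is parallel along geodesics, so $\mathcal G_A=\frac14|e^\perp|^2$.

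We claim that for small $s>0$, the function $\mathcal G_A$ has positive integral against every probability measure invariant under the geodesic flow of $g_s$. Otherwise there are invariant measures $\mu_s$ with nonpositive integral, for a sequence $s\to0$. A weak limit $\mu$ is invariant under the round geodesic flow and is supported in $\{e^\perp=0\}$.

The Hamiltonian of $g_s$ is $\frac12(1+s\ip{\Lambda z}z)|\zeta|^2$, and along its flow
\[
\frac{d}{dt}(z\wedge\zeta)=-s|\zeta|^2\,z\wedge\Lambda z.
\]
Let $h$ be a smooth function on $\bigwedge^2\R^n$. Integrate $\frac d{dt}h(z\wedge\zeta)$ against $\mu_s$, divide by $s$, and pass to the limit. This gives $\int dh_{z\wedge u}(z\wedge\Lambda z)\,d\mu=0$. Since $\mu$ is invariant under the quarter turn $(z,u)\mapsto(u,-z)$, we obtain $\int dh(V)\,d\mu=0$, where
\[
V(z\wedge u)=z\wedge\Lambda z+u\wedge\Lambda u=z\wedge(\Lambda z)^\perp+u\wedge(\Lambda u)^\perp.
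\]
This is a well-defined vector field on the Grassmannian of oriented planes, and the image of $\mu$ there is invariant under its flow.

The support of the image measure is thus an invariant set of planes of the form $e\wedge u$. On it we must have $e\wedge V=0$, that is, $(\Lambda u)^\perp=0$. Taking $h=\ip{\cdot}{e\wedge\Lambda e}$, we find that $(\Lambda e)^\perp=0$ on the support as well. So $e$ lies in a $\Lambda$-invariant plane, contrary to our choice. This proves the claim.

Fix such a metric $g_s$. The functions (\ref{gain}), as $B$ varies, form an affine subspace of $C^0(SN)$. Suppose that it misses the open cone of positive functions. By the Hahn-Banach theorem, there is a probability measure $\mu$ with $\int\mathcal G\,d\mu\le0$ and $\int X^3B\,d\mu=0$ for all $B$. If $\varphi_t$ is the geodesic flow, then $t\mapsto\int B\circ\varphi_t\,d\mu$ is bounded and has zero third derivative, so it is constant. Thus $\mu$ is invariant, and $\int\mathcal G_A\,d\mu=\int\mathcal G\,d\mu\le0$. This contradicts the claim.
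\end{nproof}

From now on $N$, $A$ and $B$ are fixed.

\subsection{The cylinder}

Let $\rho(x)>0$, $f(x)$ and $\eta(p)$ be smooth even functions with $|f'|<1$, $\eta(0)=0$ and $\eta''>0$. Let $\Phi(x,p,q)$ be the Minkowski norm in $(p,q)$ with unit ball
\begin{equation}\label{ball}
(q-f'(x))^2+\frac{\eta(p)}{\rho(x)^2}\le1.
\end{equation}
It is dual to a Finsler metric on the $(\phi,x)$-plane, whose flag curvature we call $K_2$. Along a normal geodesic of this plane $p$ is constant and $\dot\phi=\Phi_p$. For $p>0$ put $K_1=\frac12\{\phi;t\}$.

On $M=N\times\R$ we write covectors as
\[
\xi=\lambda p\,u^\flat+q\,dx,\qquad u\in SN,\quad p\ge0.
\]
The function $H=\frac12\Phi(x,p,q)^2$ is the Hamiltonian of a Finsler metric $F_\lambda$ on $M$. Indeed, the left side of (\ref{ball}) is a smooth function of $\xi$ with positive definite Hessian, and it is less than $1$ at $\xi=0$.

Consider a normal geodesic with $p>0$. It projects to a geodesic of $N$ with arclength $\phi/\lambda$, and the product of that geodesic with $\R$ is a totally geodesic immersed copy of the plane. Let $e_i$ be a parallel orthonormal frame of $u^\perp$. The covectors
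\begin{equation}\label{coframe}
\lambda\sqrt{p/\Phi_p}\;e_i^\flat\quad(1\le i\le n-2),\qquad \Phi_{qq}^{-1/2}(dx-\Phi_q\xi)
\end{equation}
form an orthonormal coframe normal to the geodesic. The normal Jacobi fields are spanned by those of $N$ and those of the plane. By (\ref{liouville}), their components satisfy $\ddot J+RJ=0$ with
\begin{equation}\label{product}
R=\begin{pmatrix}\lambda^{-2}\Phi_p^2\mathcal R+K_1I&0\\0&K_2\end{pmatrix}.
\end{equation}
By Lemma \ref{frame}, the coframe is parallel and (\ref{product}) is the Riemann curvature.

\begin{lem}\label{model}
There are functions $\rho,f$ and constants $x_0,\eta_0>0$ with the following property. For every $m\ge1$ one can choose $\eta$, with $\eta=p^2$ near $p=0$ and $\eta=mp^2$ wherever $\eta\ge\eta_0$, so that on $\{\Phi=1\}$:
\begin{enumerate}
\item[(a)] $K_1$ and $K_2$ are continuous and positive where $\eta\le\eta_0$, including at $p=0$;
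\item[(b)] where $\eta>\eta_0$ and $|x|\ge x_0$, we have $K_2>0$, and $F_\lambda$ has positive flag curvature for all small $\lambda$.
\end{enumerate}
Moreover, $F_\lambda$ is forward complete.
\end{lem}

\begin{nproof}
For $v\in[-\frac12,\frac12]$ put $y=\frac12-|v|$. Choose a smooth function $W$ with $W''>0$ on $[-\frac12,\frac12)$ and
\[
W=(1+4y)^{-1/2}\ \text{ near }v=-\tfrac12,\qquad W=y(2-y^2-4y^3)^{-1/2}\ \text{ near }v=\tfrac12.
\]
This is possible because the chord has slope $-1$, strictly between the end slopes $-2$ and $-1/\sqrt2$. The function $W''/W$ is smooth and positive on the closed interval, with value $\frac32$ at $v=\frac12$. Define
\[
\rho^2=\tfrac12\big(W(v)^{-2}+W(-v)^{-2}\big),\qquad x=\int_0^v\rho^2\,dv,\qquad 1+f'(x)=(\rho W)^{-2}.
\]
Then $\rho$ and $f$ are even and $|f'|<1$. Near both ends $\rho=1/y$. So $x$ ranges over $\R$, and for large $|x|$, with $r=|x|+\mathrm{const}$,
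\begin{equation}\label{ends}
\rho=r,\qquad \frac{df}{dr}=1-h,\qquad h=r^{-2}+4r^{-3}.
\end{equation}
By (\ref{ball}) we have $F_\lambda\ge|dx|+df$, which is at least $dr$ on the ends. Hence $F_\lambda$ is forward complete.

Take $\eta=p^2\exp\psi(\log|p|)$, where $\psi$ rises from $0$ to $\log m$ on a compact interval, with $0\le\psi'\le1$ and $|\psi''|\le1$. We place this interval so far to the left that $\eta<\eta_0$ on it. Then
\begin{equation}\label{etabounds}
2\eta\le p\eta'\le3\eta,\qquad p^2\eta''\ge\eta,\qquad \beta:=\frac{\eta'^2}{2\eta''}\le\frac92\eta.
\end{equation}

(a) Take $\eta_0<\min\rho^2$. Then $\dot x\ne0$ on geodesics with $\eta\le\eta_0$, and by symmetry we may assume $\dot x>0$. Put $Z=(1-\eta\rho^{-2})^{1/2}$. We have $q=f'+Z$, $d\phi/dx=-\partial q/\partial p$ and $dt=p\,d\phi+q\,dx$.

Varying $p$ and translating in $\phi$ give two Jacobi fields. The quotient of their normal components is $\Theta=\partial\phi/\partial p$, taken at fixed $x$. So $K_2=\frac12\{\Theta;t\}$. We compute
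\[
\frac{d\phi}{dv}=\frac{\eta'}{2Z},\qquad
\frac{d\Theta}{dv}=\frac{\eta''}2\Big(\frac1Z+\frac{\beta}{\rho^2Z^3}\Big),\qquad
\frac{dt}{dv}=\frac1{W^2}-\frac{\eta}{1+Z}+\frac{p\eta'}{2Z}.
\]
The constant factors $\eta'$ and $\eta''$ do not affect Schwarzians. Regard $\eta$, $p\eta'$ and $\beta$ as independent small parameters. Since $\rho^{-2}$ is smooth on $[-\frac12,\frac12]$, so are $\{\phi;v\}$ and $\{\Theta;v\}$, jointly with the parameters. The same holds for $\{t;v\}$: near $v=\frac12$ we have $W^{-2}=2y^{-2}-1-4y$, so $1/t$ is smooth there with nonzero derivative, and $\{t;v\}=\{1/t;v\}$.

When the parameters vanish, $\{\phi;v\}=\{\Theta;v\}=0$ and $\{t;v\}=-2W''/W<0$. By (\ref{chain}), (\ref{etabounds}) and compactness, (a) holds for some $\eta_0$ independent of $m$.

(b) In this region $F_\lambda$ is the sum of $df$ and the norm of the cone metric $dr^2+m^{-1}\lambda^2r^2g_N$. The cone has nonnegative sectional curvature for small $\lambda$. Let $s$ be its arclength. The two metrics have the same unparametrized geodesics, so by (\ref{chain}) and (\ref{liouville}) it suffices to show $\{t;s\}<0$. This also gives $K_2>0$.

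Put $c=dr/ds$, $\sigma=1-c^2$ and $h_1=-r\,dh/dr$. Then $dc/ds=\sigma/r$ and $r^2d^2h/dr^2=6(h_1-h)$. For $\vartheta=dt/ds=1+c(1-h)$ we find
\[
r\vartheta_s=\sigma(1-h)+c^2h_1,\qquad r^2\vartheta_{ss}=-3cY,\qquad Y=\sigma(1-h-h_1)+2c^2(h_1-h).
\]
For large $r$ we have $Y>0$. Also $-2c\vartheta\le\sigma+2c^2h$, the difference being $(1+c)^2$. Therefore
\begin{align*}
-\tfrac23r^2\vartheta^2\{t;s\}=(r\vartheta_s)^2+2c\vartheta Y&\ge(r\vartheta_s)^2-(\sigma+2c^2h)Y\\
&=(h_1-h+h^2)\sigma^2+2h^2\sigma c^2+(h_1-2h)^2c^4.
\end{align*}
This is positive, since $h_1-2h=4r^{-3}$.
\end{nproof}

\subsection{The symplectic transformation}

Fix $x_1>x_0$ and a smooth function $a_0(x)$, equal to $1$ on $[-x_0,x_0]$ and supported in $(-x_1,x_1)$. Fix a smooth function $\chi$, equal to $1$ near $0$ and supported in $(-1,1)$. For a parameter $\e$, put
\begin{equation}\label{generator}
a=\e a_0(x),\qquad\delta=\frac\lambda p,\qquad
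\Xi=\lambda^2\chi(\delta q)\big(aq\,A(u)+\delta a^2q^2B(u)\big).
\end{equation}
The function $\Xi$ vanishes near $\{p=0\}$, so it is smooth on $T^*M\setminus0$. It is positively homogeneous of degree one and vanishes for $|x|\ge x_1$. The time-one map $\Psi$ of its Hamiltonian flow is therefore a homogeneous symplectomorphism of $T^*M\setminus0$. We define
\[
\tilde H=H\circ\Psi.
\]
Wherever the fiber Hessian of $\tilde H$ is positive definite, let $k(\xi)$ be the least flag curvature of $\tilde H$ among flags whose pole corresponds to $\xi$.

Given coordinates $z^i$ on $N$, we use the coordinates $\mathbf x=(\lambda z,x)$ on $M$ and the dual coordinates $\xi=(\mathbf p,q)$. Thus $p=|\mathbf p|$ in the metric of $N$.

\begin{lem}\label{limit}
Fix $(u,x,p,q)$ with $p>0$ and $\Phi=1$. As $\lambda\to0$, we have $\tilde H_{\xi\xi}\to H_{\xi\xi}$ and
\begin{equation}\label{klimit}
k\longrightarrow K_2+\frac{a^2\Phi_p^3}{p\,\Phi_{qq}}\,\mathcal G(u).
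\end{equation}
The other $n-2$ eigenvalues of the Riemann curvature on the normal space, multiplied by $\lambda^2$, tend to those of $\Phi_p^2\mathcal R$.
\end{lem}

\begin{nproof}
Here $\chi=1$ for small $\lambda$. In the variables $(z,x,\mathbf p,q)$, the Hamiltonian vector field of $\Xi$ is smooth in $\lambda$ and vanishes at $\lambda=0$. This gives the first assertion. It also shows that all expansions below are smooth in $(z,x,\mathbf p,q,\lambda)$, so they may be differentiated.

The image of the vertical distribution under the time-$s$ flow of $\Xi$ is a graph $d\mathbf x=S_0\,d\xi$. The symmetric matrix $S_0$ solves
\[
\frac{dS_0}{ds}=\Xi_{\xi\xi}+\Xi_{\xi\mathbf x}S_0+S_0\Xi_{\mathbf x\xi}+S_0\Xi_{\mathbf x\mathbf x}S_0,\qquad S_0(0)=0.
\]
We have $\Xi_{\xi\xi}=O(\lambda^2)$, $\Xi_{\xi\mathbf x}=O(\lambda)$ and $\Xi_{\mathbf x\mathbf x}=O(1)$. Hence $S_0=s\,\Xi_{\xi\xi}+O(\lambda^3)$. In particular $S_0^{in}=s\lambda^2aA_{\mathbf p_i}+O(\lambda^3)$ for $i<n$, and $S_0^{nn}=O(\lambda^3)$. Substituting this back, we obtain
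\[
\frac{dS_0^{nn}}{ds}=\lambda^3a^2\Big(\frac{2B}p+2s\sum_iA_{z^i}A_{\mathbf p_i}\Big)+O(\lambda^4).
\]
At $s=1$, and at the center of normal coordinates on $N$, this gives
\begin{equation}\label{Sentries}
S_0^{in}=\frac{\lambda^2a}p(\nabla^vA)^i+O(\lambda^3),\qquad
S_0^{nn}=\frac{\lambda^3a^2}p\big(2B+\ip{\nabla^hA}{\nabla^vA}\big)+O(\lambda^4).
\end{equation}

A solution of the linearized flow of $H$ is a Jacobi field $J=d\mathbf x$ of $F_\lambda$. Its covariant derivative, viewed as a covector, is $P=d\xi+\Gamma\,d\mathbf x$. By Lemma \ref{frame}, the matrix $\Gamma$ involves only first derivatives with respect to $\mathbf x$, and these enter linearly. So $\lambda\Gamma$ is smooth, and $\Gamma=O(1)$ at the center of normal coordinates. The image of the vertical space under $\Psi$ is therefore $\{J=\hat SP\}$, where $\hat S=S_0(I+\Gamma S_0)^{-1}$. The tensor $\hat S/\lambda^2$ is smooth and symmetric, and (\ref{Sentries}) holds for $\hat S$ as well. Since $\Psi$ preserves the radial vector field, $\hat S\xi=0$.

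The map $\Psi$ preserves the Liouville form and conjugates the flow of $\tilde H$ to that of $H$. Normal Jacobi fields are the solutions of the linearized flow that lie in the contact distribution, taken modulo vertical vectors. Hence, in a suitable frame, the normal Jacobi fields of $\tilde H$ are $J-\hat S\dot J$. Here $J$ runs over the normal Jacobi fields of $F_\lambda$ along the orbit of $\Psi(\xi)$, expressed by means of (\ref{coframe}).

Now use the time $t/\lambda$. This multiplies (\ref{product}) by $\lambda^2$ and replaces $\hat S$ by $S=\hat S/\lambda$. By (\ref{coframe}), (\ref{Sentries}) and $\hat S\xi=0$, we are in the situation of (\ref{blocks}). With $\kappa=a(p\Phi_p\Phi_{qq})^{-1/2}$ we have, up to $O(\lambda)$,
\[
R_1=\Phi_p^2\mathcal R,\qquad w=\kappa\nabla^vA,\qquad\sigma=\Phi_p\kappa^2\big(2B+\ip{\nabla^hA}{\nabla^vA}\big).
\]
The time derivative is $\Phi_pX+O(\lambda)$. By Lemma \ref{linear}, the limit of $k$ is $K_2+\kappa^2\Phi_p^4\mathcal G$, which is (\ref{klimit}). The same lemma gives the other eigenvalues.
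\end{nproof}

This convergence need not be uniform near $p=0$, where the cutoff $\chi$ acts. We handle that region by treating $\delta$ as an independent variable, with $\lambda=p\delta$. Let
\[
\mathcal Z=\{(u,x,p,q,\delta,\e)\mid u\in SN,\ p\ge0,\ (p,q)\ne0,\ \delta\ge0\}.
\]
Call a locally defined function \emph{regular} if it is smooth on $\mathcal Z$ up to the faces $p=0$ and $\delta=0$.

\begin{lem}\label{uniform}
The matrix $\tilde H_{\xi\xi}$ is regular, and it equals $H_{\xi\xi}$ when $\delta=0$ or $\e=0$. The function $k$ extends continuously to the open subset of $\mathcal Z$ where this matrix is positive definite. On the face $p=0$, both are independent of $m$.
\end{lem}

\begin{nproof}
Write $\mathcal O$ for the regular functions. The operators $p\,\partial/\partial\mathbf p_i$, $p\delta\,\partial/\partial\mathbf x^i$ ($i<n$), $\partial/\partial x$ and $\partial/\partial q$, taken at fixed $\lambda$, preserve each class $p^j\delta^l\mathcal O$. Since $\Xi\in p^2\delta^2\mathcal O$, its Hamiltonian vector field is smooth on $\mathcal Z$, with
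\[
\dot u,\ \ \dot p/p=-\dot\delta/\delta\ \in\delta\mathcal O,\qquad\dot x,\ \dot q\in p^2\delta^2\mathcal O.
\]
This field is complete. For $p\delta>0$ we know this already. On $\delta=0$ the field vanishes. On $p=0$ it keeps $x$ and $q$ constant and vanishes for $\delta|q|\ge1$.

So $\Psi$ is smooth on $\mathcal Z$, and it changes $x$, $q$ and $p^2$ by elements of $p^2\delta\mathcal O$. As $H$ is a smooth function of $(x,p^2,q)$, we obtain $\tilde H-H\in p^2\delta\mathcal O$. Near $p=0$ we also have $H-H(x,0,q)\in p^2\mathcal O$. It follows that
\[
\tilde H_{\xi\xi}-H_{\xi\xi}\in\delta\mathcal O,\qquad\tilde H_{\xi\xi}\in\mathcal O,\qquad\tilde H_{\xi\mathbf x}\in\delta^{-1}\mathcal O,\qquad\tilde H_{\mathbf x\mathbf x}\in\delta^{-2}\mathcal O,
\]
and that differentiation along the flow of $\tilde H$ maps $\delta^l\mathcal O$ into $\delta^{l-1}\mathcal O$.

Apply Lemma \ref{frame} with $C=\tilde H_{\xi\xi}$, $D=\tilde H_{\xi\mathbf x}$ and $Q=\tilde H_{\mathbf x\mathbf x}$. Wherever $C>0$, the Riemann curvature multiplied by $\delta^2$ is regular. Its least eigenvalue $\nu$ on $\ker\xi$ is thus continuous, and $k=\nu/(2\tilde H\delta^2)$.

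It remains to treat $\delta=0$, where by homogeneity we may assume $\Phi=1$. By Lemma \ref{limit}, for $p>0$ the spectrum there consists of a simple eigenvalue $0$ and the eigenvalues of $(\Phi_p/p)^2\mathcal R$. Since $\Phi_p/p\to\Phi_{pp}>0$ as $p\to0$, the eigenvalue $0$ remains simple at $p=0$. Hence $\nu$ is smooth near the whole face $\delta=0$. By Lemma \ref{limit}, $\nu$ and $\partial\nu/\partial\delta$ vanish on this face for $p>0$, and by continuity also for $p=0$. So $\nu/\delta^2$ is smooth there.

Finally, $\Psi$ does not depend on $m$, and neither does the germ of $H$ along $p=0$.
\end{nproof}

\subsection{Proof of Theorem \ref{example}}

\begin{nproof}[Proof of Theorem \ref{example}.]
Choose $\delta_0$ such that $\delta_0|q|>2$ whenever $\Phi(x,0,q)=1$ and $|x|\le x_1$. For fixed $\e$ and $m$, consider the compact set
\[
\mathcal K=\{\Phi=1,\ |x|\le x_1,\ 0\le\delta\le\delta_0\}\subset\mathcal Z.
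\]
We choose $\e$, $m$ and $\lambda$ in this order.

\emph{Choice of $\e$.} For $\e=0$, (\ref{product}) gives $k\ge\min\{K_1,K_2\}$. By Lemma \ref{model}(a), $k>0$ on $\mathcal K\cap\{p=0\}$. By Lemma \ref{uniform}, we can fix $\e>0$, independent of $m$, such that $\tilde H_{\xi\xi}>0$ and $k>0$ on this face.

\emph{Choice of $m$.} On $\mathcal K\cap\{\delta=0,\ p>0\}$, the function $k$ is given by (\ref{klimit}), whose second term is nonnegative. By Lemma \ref{model}, $K_2>0$ except possibly where $|x|\le x_0$ and $\eta>\eta_0$. In that region $a=\e$ and $\Phi(x,p,q)=\bar\Phi(x,\bar p,q)$, where $\bar p=\sqrt m\,p$ and $\bar\Phi$ is the norm (\ref{ball}) with $\eta(p)=p^2$. The points $(x,\bar p,q)$ lie in a compact subset of $\{\bar p>0\}$ that does not depend on $m$. So $K_2$ is bounded independently of $m$, while
\[
\frac{\Phi_p^3}{p\,\Phi_{qq}}=m^2\,\frac{\bar\Phi_{\bar p}^3}{\bar p\,\bar\Phi_{qq}}.
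\]
Since $\min\mathcal G>0$, we can fix $m$ so large that $k>0$ on $\mathcal K\cap\{\delta=0\}$.

\emph{Choice of $\lambda$.} We now have $\tilde H_{\xi\xi}>0$ and $k>0$ on $\mathcal K\cap\{p\delta=0\}$. By Lemma \ref{uniform} and compactness, the same holds on $\mathcal K\cap\{p\delta=\lambda\}$ for all small $\lambda>0$.

The remaining covectors with $\Phi=1$ satisfy either $|x|>x_1$, or $|x|\le x_1$ and $p<\lambda/\delta_0$. In the second case $\eta\le\eta_0$ and $\lambda|q|>p$ once $\lambda$ is small. In both cases $\Xi$ vanishes nearby, so $\tilde H=H$ nearby. The flag curvature is then positive by Lemma \ref{model} and (\ref{product}).

Thus $\tilde H$ is the Hamiltonian of a smooth, strongly convex Finsler metric on $S^{n-1}\times\R$ with positive flag curvature. It agrees with $F_\lambda$ outside a compact set, so it is forward complete.
\end{nproof}

\begin{rem}\rm
By (\ref{ends}), a radial curve coming in from infinity has finite length $\int h\,dr$, so the metric is not backward complete. This cannot be avoided on $S^{n-1}\times\R$. A metric complete in both directions would have a minimizing geodesic defined on $\R$ joining the two ends, and positive flag curvature would produce conjugate points on it.
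\end{rem}

\end{document}
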